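\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\title{A short proof of Green's lower bounds on $L^p$ quasi-norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Green \cite{green} showed that if $\Delta u\geq 1$ or $(\Delta_x-\partial_t)u\geq 1$ on a bounded open set, then for every $p\in(0,1)$ the $L^p$ quasi-norm of $u$ has a positive lower bound independent of $u$. We give a short proof of both results by applying the heat kernel and H\"older's inequality to a single auxiliary function. No mean value inequality, rescaling or iteration is needed. The constant is explicit and improves on the original one as $p\to0$.
\end{abstract}

\section{Introduction}
\subsection{Background}
A function with a large derivative should not be able to stay small on a large set. The uniform sublevel set problem asks for which differential operators $D$ this principle takes the form
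$$Du\geq 1\text{ on }\Omega\quad\Longrightarrow\quad|\{x\in\Omega:|u(x)|\leq\varepsilon\}|\leq C\varepsilon^\delta,$$
with $C,\delta>0$ independent of $u$. Carbery-Christ-Wright \cite{ccw} proved such estimates on the unit cube when $D$ is a monomial derivative. They also showed that the Laplacian admits none: a solution of $\Delta u=1$ on the unit square can satisfy $|u|\leq\varepsilon$ outside a set of measure $\varepsilon$.

Steinerberger \cite{steinerberger} showed that such examples must be very large somewhere, and Green \cite{green} proposed measuring this compensation by lower bounds on $\|u\|_{L^p(\Omega)}$. As Green observed, for $p\geq1$ these hold for every linear $D$ with smooth coefficients, by integration against a test function. Duality is unavailable when $p<1$, which leaves the following problem.

\textbf{Question} (Green). For which $D$ does the condition $Du\geq1$ keep $u$ uniformly away from zero in $L^p(\Omega)$, $0<p<1$?

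\subsection{Main results}
We shall reprove the two main theorems of \cite{green}. Throughout, $\Omega$ is a non-empty bounded open set and functions are real-valued. On $\mathbb{R}^{n+1}=\mathbb{R}^n_x\times\mathbb{R}_t$ we write $H=\Delta_x-\partial_t$, and $\nabla$ is the gradient in $x$.

\begin{thm}[Green]\label{LapThm}
Given $\Omega\subseteq\mathbb{R}^n$ and $0<p<1$, there is $c_p=c_p(n,\Omega)>0$ such that $\|u\|_{L^p(\Omega)}\geq c_p$ for all $u\in C^2(\Omega)$ with $\Delta u\geq1$.
\end{thm}

\begin{thm}[Green]\label{HeatThm}
Given $\Omega\subseteq\mathbb{R}^{n+1}$ and $0<p<1$, there is $c_p=c_p(n,\Omega)>0$ such that $\|u\|_{L^p(\Omega)}\geq c_p$ for all $u\in C^2(\Omega)$ with $Hu\geq1$.
\end{thm}

The only earlier proof we know of is the original one. It derives growth formulae for averages over balls and heatballs, and passes to modified heatballs to obtain a bounded kernel. It then extends an argument of Pavlovi\'c \cite{pavlovic} to non-isotropic dilations to reach a mean value inequality with exponent $p$, and ends by distinguishing two cases. One could shorten it by quoting that mean value inequality (see Fefferman \& Stein \cite{fs} for harmonic functions and Lieberman \cite[Chapter VII]{lieberman} for parabolic subsolutions), but this would be to quote the hard step. The proof below assumes only calculus, H\"older's inequality and the basic properties of the Gaussian.

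The closest earlier argument is Trudinger's proof of the local maximum principle \cite{trudinger}, see also \cite[Theorem 9.20]{gt}. From it we take the idea of multiplying by a cutoff raised to a power of order $1/p$ and absorbing the maximum of the product. That proof rests on the Aleksandrov maximum principle and controls gradient terms on a contact set. We instead control them by taking a convex power of the subsolution, as in the energy estimates of Moser \cite{moser}, after which the heat kernel suffices. Perturbing a strict subsolution is also a familiar device. Our contribution is the way these are combined. In particular, we place the perturbation where the cutoff is constant, so that it produces no error term and no cases arise.

Section \ref{proofs} contains the whole proof. Section \ref{disc} records some by-products, and section \ref{ques} notes what the method leaves unanswered.

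\section{Proofs of the main results}\label{proofs}
The idea is as follows. Since $Hu\geq1$, we can add a fixed small bump $\phi$ to $u$ and still have a subsolution. We show that on the bump, $u+\phi$ is at most a multiple of $\|u\|_{L^p}$. If $\|u\|_{L^p}$ were tiny, $u$ would then have to lie almost below $-\phi$ there, and so $\|u\|_{L^p}$ would not be tiny after all.

\subsection{A heat kernel estimate}
The following estimate is standard, and we include its proof.

\begin{prop}\label{kernel}
Let $\Omega\subseteq\mathbb{R}^{n+1}$ have diameter $T$, and put $C_\Omega=(T/\pi)^{n/2}$. Every non-negative $f\in C^2_c(\Omega)$ satisfies
$$(\max f)^{n+1}\leq C_\Omega\int_\Omega(-Hf)_+^{n+1},$$
where $a_+=\max(a,0)$.
\end{prop}

\begin{proof}
Extend $f$ by zero, and let $\Phi(y,s)=(4\pi s)^{-n/2}e^{-|y|^2/4s}$. For $(x,t)\in\Omega$ we have Duhamel's formula
$$f(x,t)=\int_0^T\!\!\int_{\mathbb{R}^n}\Phi(y,s)\,(-Hf)(x-y,t-s)\,dy\,ds.$$
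Indeed, the function $s\mapsto\int\Phi(y,s)f(x-y,t-s)\,dy$ tends to $f(x,t)$ as $s\to0$, vanishes at $s=T$, and has derivative $\int\Phi(y,s)Hf(x-y,t-s)\,dy$ because $\partial_s\Phi=\Delta_y\Phi$. Since $\Phi^{1/n}\leq(4\pi s)^{-1/2}$ and $\int\Phi\,dy=1$,
$$\int_0^T\!\!\int_{\mathbb{R}^n}\Phi^{(n+1)/n}\,dy\,ds\leq\int_0^T(4\pi s)^{-1/2}\,ds=(T/\pi)^{1/2}.$$
Now bound $-Hf$ by $(-Hf)_+$ in Duhamel's formula and apply H\"older's inequality with exponents $(n+1)/n$ and $n+1$.
\end{proof}

\subsection{Completing the proofs}\label{complete}

\begin{proof}[Proof of Theorem \ref{HeatThm}]
Fix non-negative $\phi,\zeta\in C_c^\infty(\Omega)$, depending only on $\Omega$, such that
$$\phi\not\equiv0,\qquad H\phi\geq-1,\qquad\zeta=1\text{ on }\{\phi>0\}.$$
A small multiple of any bump function will do for $\phi$. We may assume that $\int_\Omega|u|^p$ is finite. Set
$$m=\frac{6(n+1)}{p},\qquad v=u+\phi,\qquad f=\zeta^mv_+^3,\qquad M=\max f.$$
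Then $f\in C_c^2(\Omega)$, so $M$ is finite.

Since $Hv\geq0$, the chain rule gives $H(v_+^3)\geq6v_+|\nabla v|^2$. It also gives $H(\zeta^m)\geq m\zeta^{m-1}H\zeta$. Using the product rule and completing the square, we find
\begin{align*}
Hf&\geq6\zeta^mv_+|\nabla v|^2+6m\zeta^{m-1}v_+^2\,\nabla\zeta\cdot\nabla v+m\zeta^{m-1}v_+^3H\zeta\\
&=6\zeta^{m-2}v_+\left|\zeta\nabla v+\tfrac m2v_+\nabla\zeta\right|^2-E\,\zeta^{m-2}v_+^3,
\end{align*}
where $E=\frac32m^2|\nabla\zeta|^2-m\zeta H\zeta$. Let $A=\max|E|$, which does not depend on $u$. On the open set $\{\phi>0\}$ we have $E=0$, and off this set we have $v=u$. Hence, everywhere in $\Omega$,
$$(-Hf)_+\leq|E|\,\zeta^{m-2}v_+^3=|E|\,f^{1-2/m}v_+^{6/m}\leq A\,M^{1-2/m}|u|^{6/m}.$$
By Proposition \ref{kernel} and the choice of $m$,
$$M^{n+1}\leq C_\Omega A^{n+1}M^{n+1-p/3}\int_\Omega|u|^p,\qquad\text{so}\qquad M^{p/3}\leq C_\Omega A^{n+1}\int_\Omega|u|^p.$$

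Finally, wherever $\phi>0$ we have $\zeta=1$, and so $\phi=v-u\leq M^{1/3}+|u|$. As $p<1$, it follows that $\phi^p\leq M^{p/3}+|u|^p$ on all of $\Omega$. Integrating,
\begin{equation}\label{final}
\int_\Omega\phi^p\leq\left(1+|\Omega|\,C_\Omega A^{n+1}\right)\int_\Omega|u|^p.
\end{equation}
The left side is positive and independent of $u$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LapThm}]
Apply Theorem \ref{HeatThm} on $\Omega\times(0,1)$ to $U(x,t)=u(x)$, which has $HU=\Delta u\geq1$ and the same $L^p$ quasi-norm as $u$.
\end{proof}

\section{Further comments and results}\label{disc}
\subsection{The size of the constant}
We may take $\phi\leq1$, so that $\int\phi^p\geq\int\phi$. Also $A\leq Cp^{-2}$, with $C$ depending only on $n$ and $\Omega$. Thus, in both theorems, (\ref{final}) gives
\begin{equation}\label{poly}
\int_\Omega|u|^p\geq c\,p^{2(n+1)}\qquad(0<p<1),
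\end{equation}
with $c=c(n,\Omega)>0$. The corresponding lower bounds in \cite{green} are exponentially small in $1/p$.

\subsection{Extensions of the main theorems}
As noted in \cite{green}, uniformity allows the smoothness assumption to be removed. Suppose that $u\in L^1_{\mathrm{loc}}(\Omega)$ satisfies $Hu\geq1$, or $\Delta u\geq1$, in the sense of distributions, and fix a ball $B$ with $\overline B\subseteq\Omega$. For small $\varepsilon$ the mollifications $u_\varepsilon$ satisfy the same inequality classically on $B$. They converge to $u$ in $L^1(B)$, hence in $L^p(B)$, and therefore $\|u\|_{L^p(\Omega)}\geq c_p(n,B)$.

Green also suggests that the theorems might extend to other elliptic and parabolic operators. The argument of section \ref{complete} gives such an extension, if we allow ourselves one deeper result. Let $L=\sum a_{ij}(x,t)\partial_{x_i}\partial_{x_j}-\partial_t$, where $(a_{ij})$ is measurable and symmetric with eigenvalues in $[\lambda,\Lambda]\subseteq(0,\infty)$. Krylov's maximum principle \cite{krylov} (see also \cite[Chapter VII]{lieberman}) gives
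$$(\max f)^{n+1}\leq C(n,\lambda,\Lambda,\Omega)\int_\Omega(-Lf)_+^{n+1}$$
for non-negative $f\in C_c^2(\Omega)$. We use this in place of Proposition \ref{kernel}, and choose $\phi$ with $|\partial_t\phi|+\Lambda\sum|\partial_{x_i}\partial_{x_j}\phi|\leq1$, so that $L\phi\geq-1$. If lengths and inner products of gradients are taken with respect to $(a_{ij})$, the computation is unchanged, and $|E|$ is bounded in terms of $n$, $m$, $\Lambda$ and $\zeta$. Hence every $u\in C^2(\Omega)$ with $Lu\geq1$ has $\|u\|_{L^p(\Omega)}\geq c_p(n,\lambda,\Lambda,\Omega)>0$. The elliptic analogue follows by adding a time variable as before.

\section{Some questions}\label{ques}
The power of $p$ in (\ref{poly}) comes from differentiating $\zeta^m$, and we have not tried to optimise it.

\textbf{Question.} Can the right side of (\ref{poly}) be replaced by a positive constant independent of $p$?

Our bound says nothing about the case $p=0$ raised in \cite{green}. Nor does the method address Green's question about the wave operator in two or more spatial dimensions. For that operator the quadratic form replacing $|\nabla v|^2$ is indefinite, so the completed square can no longer be discarded.

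\end{document}
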